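\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}

\title[Networks with one non-flow reaction]{Steady States and Global Dynamics of Reaction Networks with One Non-flow Reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Networks made of one reaction, together with inflow and outflow of every species, are among the simplest models of a chemical switch. Feliu and Helmer showed that under mass-action kinetics they have at most three positive steady states if the reaction is irreversible, and conjectured the same bound if it is reversible. We prove this conjecture. We then determine exactly which networks of both families can oscillate, in terms of a number $\omega$ read off from the stoichiometric coefficients. If $\omega\le 1$, then for all rate constants every bounded trajectory converges to a steady state, and three steady states always give bistability. If $\omega>1$, then both statements fail and periodic orbits occur. In particular, a network of the reversible family is either multistationary or globally asymptotically stable for all rate constants.
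\end{abstract}
\maketitle

\section{Introduction}

Switching and oscillation in a large reaction network can often be traced to a small part of it. When all species have inflow and outflow reactions, non-degenerate steady states and periodic orbits of an embedded network persist in the full network \cite{JS,Ban}. It is therefore useful to know exactly what the smallest networks can do. In this paper we address this question for networks with a single non-flow reaction, with no restriction on the number of species or on the stoichiometric coefficients.

For distinct vectors $a,b\in\Z^n_{\ge0}$, these are the networks
\begin{equation}\label{eq:network}
a_1X_1+\dots+a_nX_n\ \underset{\ell_2}{\overset{\ell_1}{\rightleftharpoons}}\ b_1X_1+\dots+b_nX_n,
\qquad X_i\ \underset{\kappa_i}{\overset{c_i}{\rightleftharpoons}}\ 0,\quad i=1,\dots,n.
\end{equation}
The rate constants $\ell_1,c_i,\kappa_i$ are positive. In the \emph{reversible} network $\ell_2>0$, and in the \emph{irreversible} network $\ell_2=0$. With $\nu=b-a$, mass-action kinetics gives
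\begin{equation}\label{eq:ODE}
\dot x_i=\nu_i(\ell_1x^a-\ell_2x^b)-c_ix_i+\kappa_i,\qquad x\in\R^n_{\ge0}.
\end{equation}
Let $I_+=\{i\mid \nu_i>0\}$ and $I_-=\{i\mid\nu_i<0\}$ index the produced and the consumed species, and put
\[
a_+=\sum_{i\in I_+}a_i,\qquad b_-=\sum_{i\in I_-}b_i .
\]

Joshi \cite{Jos} proved that the irreversible network is multistationary, meaning that it has several positive steady states for some rate constants, exactly when $a_+>1$. For the reversible network the condition is $\max(a_+,b_-)>1$. Feliu and Helmer \cite{FH} used Gale duality to show that the irreversible network has at most three positive steady states, and they found which networks of both families are bistable for some rate constants. They conjectured that three is also the maximum for the reversible network \cite[Conjecture~4.1]{FH}. They proved this when all $\nu_i$ have the same sign. When both signs occur, they verified nine cases by computer and gave a bound that grows with the stoichiometric coefficients. For recent uses of Gale duality in counting steady states, see \cite{BF}.

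Our first result, Theorem~\ref{thm:three}, proves the conjecture, with multiplicities, and describes the parameters that give three steady states.

A count of the steady states does not tell us whether the system approaches one of them. The reaction $2X_1+X_2\to3X_1$ is the basis of the oscillator of Gray and Scott \cite{GS}, so the answer must depend on $a$ and $b$. Vassena \cite{Vas} characterized Hopf bifurcation in networks with all inflows and outflows through the eigenvalues at steady states. For the networks \eqref{eq:network} we give an arithmetic criterion, which also governs the global dynamics. Define $\omega$ by the following table, where $\mu=\min_{i\in I_+}a_i/\nu_i$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c}
 & irreversible & reversible\\ \hline
$I_+\neq\emptyset$ and $I_-\ne\emptyset$ & $a_+$ & $\max(a_+,b_-)$\\
$I_-=\emptyset$ & $0$ & $\sum_{i\in I_+}(a_i-\mu\nu_i)$\\
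$I_+=\emptyset$ & $0$ & exchange $a$ and $b$
\end{tabular}
\end{center}

\noindent
Our second result, Theorem~\ref{thm:main}, is a dichotomy. If $\omega\le1$, then for all rate constants every bounded trajectory converges to a steady state, and whenever there are three steady states, two are asymptotically stable. If $\omega>1$, then some rate constants give a periodic orbit, and some give three steady states of which at least two are unstable.

Both results rest on the same observation: in Gale dual coordinates, the part of the logarithm of the reaction rate that slows the reaction down is a power series with non-negative coefficients. The count of steady states then follows by concavity. For convergence we prove an integral inequality for each monomial of the series.

\begin{example}\label{ex:intro}
Consider the following reactions, each with all inflows and outflows:
\[
X_1+X_2\rightleftharpoons 2X_1+X_3,\qquad
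2X_1+X_2\rightleftharpoons 3X_1+2X_2,\qquad
2X_1+X_2\rightleftharpoons 3X_1+3X_2 .
\]
The first has $a_+=1$ and $b_-=0$, and it always has a globally asymptotically stable steady state. The second has $a_+=3$ and $\omega=1$. It can be bistable, and all its trajectories converge. The third has $\omega=3/2$ and can oscillate. For $a=[2,3,3,6]$ and $b=[1,2,4,7]$, the bound of seven steady states in \cite[Remark~4.7]{FH} is lowered to three.
\end{example}

In \S\ref{sec:background} we fix conventions and rewrite \eqref{eq:ODE} in Gale dual coordinates. We count the steady states in \S\ref{sec:number}. In \S\ref{sec:stability} we study their stability and construct periodic orbits when $\omega>1$. In \S\ref{sec:convergence} we prove convergence when $\omega\le1$ and complete the classification.

\section{Background}\label{sec:background}

We write $\one=[1,\dots,1]^T$, $z^+=\max(z,0)$, and $|m|=\sum_i m_i$ for a non-negative vector $m$.

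\subsection{Positivity and catalysts}
If $x\ge0$ and $x_i=0$, then \eqref{eq:ODE} gives $\dot x_i\ge\kappa_i>0$. Hence trajectories are positive for $t>0$. For the same reason, all steady states and all limit sets of bounded trajectories lie in $\R^n_{>0}$.

\begin{remark}\label{rem:catalysts}
Call $X_i$ a \emph{catalyst} if $\nu_i=0$. Its concentration tends exponentially to $\kappa_i/c_i$. Fixing the catalysts at these values gives a system \eqref{eq:ODE} in the other species, with $\ell_1$ and $\ell_2$ multiplied by a common positive constant. This reduced system has the same steady states and periodic orbits, and its Jacobian matrix only loses the eigenvalues $-c_i$ of the catalysts. We therefore assume from now on that $\nu_i\ne0$ for $i=1,\dots,n$. Along a general trajectory the catalysts multiply the reaction rate by a factor tending exponentially to $1$, and we restore this factor in \S\ref{sec:convergence}.
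\end{remark}

\subsection{Gale dual coordinates}\label{sec:gale}
Let $\sigma_i$ be the sign of $\nu_i$, and set
\[
k_i=\frac{\kappa_i}{|\nu_i|},\qquad y_i=\frac{c_ix_i-\kappa_i}{\nu_i},\qquad\text{so that}\quad x_i=\frac{|\nu_i|}{c_i}(k_i+\sigma_iy_i).
\]
The positive orthant becomes $\D=\{y\mid k_i+\sigma_iy_i>0\text{ for all }i\}$, and \eqref{eq:ODE} becomes
\begin{equation}\label{eq:y}
\dot y_i=c_i\big(r(y)-y_i\big),\qquad r=P\cdot(1-R),
\end{equation}
where
\[
P(y)=\alpha\prod_{i=1}^n(k_i+\sigma_iy_i)^{a_i},\qquad R(y)=\beta\prod_{i=1}^n(k_i+\sigma_iy_i)^{\nu_i}.
\]
Here $\alpha=\ell_1\prod_i(|\nu_i|/c_i)^{a_i}$ and $\beta=(\ell_2/\ell_1)\prod_i(|\nu_i|/c_i)^{\nu_i}$. The parameters $\alpha,\beta,k_i,c_i$ can be chosen independently, and they determine the rate constants.

In the irreversible case $R=0$. In the reversible case all partial derivatives of $R$ are positive on $\D$, and exchanging the two sides of the reaction replaces $R(0)$ by $1/R(0)$. Once the rate constants are fixed, \emph{we always write the reaction so that $R(0)\le1$}. This does not affect $\omega$.

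The steady states of \eqref{eq:y} are the points $s\one\in\D$ such that $s$ is a root of
\[
g(s)=r(s\one)-s .
\]
Up to scaling, $g$ is the polynomial obtained in \cite{FH} by Gale duality \cite{BS}. We do not assume in advance that $s>0$, since the net rate of a reversible reaction can have either sign. The steady state equations are linearly equivalent to $y_1=\dots=y_n$ and $r(y)=y_1$, so multiplicities are preserved.

Let $\gamma_i=\partial r/\partial y_i$ at a steady state $s\one$. The Jacobian matrix $J$ of \eqref{eq:y} is a rank one perturbation of a diagonal matrix, and
\begin{equation}\label{eq:charpoly}
\det(\lambda I-J)=\prod_{i=1}^n(\lambda+c_i)\cdot\Big(1-\sum_{i=1}^n\frac{\gamma_ic_i}{\lambda+c_i}\Big),
\qquad g'(s)=\sum_{i=1}^n\gamma_i-1 .
\end{equation}

\section{The steady states}

\subsection{Number of steady states}\label{sec:number}
Suppose that $R(0)<1$, and let $\Delta=\{y\in\D\mid y\ge0,\ R(y)<1\}$. On $\Delta$ we have $r>0$ and
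\begin{equation}\label{eq:logr}
\log r(y)=\mathrm{const}+\sum_{i\in I_+}a_i\log(k_i+y_i)-F(y),
\end{equation}
where
\[
F(y)=-\sum_{i\in I_-}a_i\log(1-y_i/k_i)-\log\big(1-R(y)\big).
\]

\begin{lemma}\label{lem:series}
There are numbers $f_m\ge0$, $m\in\Z^n_{\ge0}$, such that $F(y)=\sum_mf_my^m$ for all $y\in\Delta$.
\end{lemma}
\begin{proof}
For $i\in I_+$ the factor $(k_i+y_i)^{\nu_i}$ of $R$ is a polynomial with non-negative coefficients. For $i\in I_-$ the factor $(k_i-y_i)^{-|\nu_i|}$ is a power series with non-negative coefficients, convergent for $0\le y_i<k_i$. Substitute $z=R(y)$ and $z=y_i/k_i$ into $-\log(1-z)=\sum_{j\ge1}z^j/j$. All terms are non-negative on $\Delta$, so they can be collected by monomials.
\end{proof}

The set of $s$ with $s\one\in\Delta$ is an interval $[0,s_0)$. For $0<s<s_0$ define
\begin{equation}\label{eq:Gamma}
\varphi(s)=\log\frac{r(s\one)}{s},\qquad
\Gamma(s)=s\varphi'(s)=\sum_{i\in I_+}\frac{a_is}{k_i+s}-1-\sum_m|m|f_ms^{|m|}.
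\end{equation}

\begin{theorem}\label{thm:three}
For all rate constants, the network \eqref{eq:network} has at most three positive steady states, counted with multiplicity. If the network is reversible or $I_-\ne\emptyset$, then this number is one or three, and the following hold.
\begin{enumerate}[(i)]
\item If $R(0)=1$ or $a_+\le1$, there is exactly one steady state, and $g'<0$ there.
\item There are three distinct steady states if and only if $R(0)<1$, the function $\Gamma$ has two zeros $\xi_1<\xi_2$, and $\varphi(\xi_1)<0<\varphi(\xi_2)$. The signs of $g'$ at the steady states are then $-,+,-$.
\item If $a_+>1$, some rate constants give three distinct steady states.
\end{enumerate}
\end{theorem}
\begin{proof}
If $R(0)=1$, then $r(s\one)$ has the sign of $-s$. Hence $s=0$ is the only root of $g$ with $s\one\in\D$. There $\gamma_i=-P\,\partial R/\partial y_i<0$, so $g'(0)<0$.

Let $R(0)<1$ and $s\one\in\D$. If $s\le0$ then $r(s\one)>0$, and if $s\ge s_0$ then $r(s\one)\le0$. So the relevant roots of $g$ lie in $(0,s_0)$. On this interval $g=s(e^\varphi-1)$. Thus $g$ and $\varphi$ have the same zeros with the same multiplicities, and $g'=\Gamma$ at these zeros.

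If $a_+\le1$, then $\Gamma<0$ by \eqref{eq:Gamma}, so $\varphi$ has at most one zero and it is simple. If $a_+>1$, the first sum in \eqref{eq:Gamma} has negative second derivative, while the last sum is convex by Lemma~\ref{lem:series}. Therefore $\Gamma''<0$. By Rolle's theorem $\Gamma$ has at most two zeros and $\varphi$ has at most three, counted with multiplicity.

If the network is reversible or $I_-\neq\emptyset$, then $s_0$ is finite and $r(s_0\one)=0$. Hence $\varphi\to+\infty$ as $s\to0$ and $\varphi\to-\infty$ as $s\to s_0$. The number of zeros is therefore odd, and (i) and (ii) follow.

For (iii), take $k_i=1$ for $i\in I_+$, take $k_i$ large for $i\in I_-$, and then take $\beta$ small (zero in the irreversible case). Then $s_0>2$, and $\Gamma(2)$ is close to $\frac23a_+-1>0$. By the limits of $\varphi$, the function $\Gamma$ takes negative values on both sides of $2$, so it has two zeros, and $\varphi(\xi_1)<\varphi(\xi_2)$. Changing $\alpha$ adds an arbitrary constant to $\varphi$, so the condition in (ii) can be met.
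\end{proof}

This proves \cite[Conjecture~4.1]{FH}. The irreversible case and part (iii) are due to \cite{FH}, and uniqueness for $\max(a_+,b_-)\le1$ is due to \cite{Jos}. By (ii), for fixed $k$ and $\beta$ the values of $\alpha$ that give three steady states form an open interval, possibly empty.

\begin{remark}
The bound fails for real exponents. Take $n=2$, $\nu=[\frac12,1]$, $a_2=5$ and $\beta=k_2=1$. In the limiting case $a_1=1$, $k_1=0$ we have
\[
g(s)/s=\alpha(1+s)^5\big(1-\sqrt s\,(1+s)\big)-1.
\]
For $\alpha$ slightly above $1$, this takes the signs $+,-,+,-$ at two small positive values of $s$, at $\frac14$ and at $1$. Raising $a_1$ slightly creates a further sign change near $0$, and then making $k_1$ slightly positive creates another. This gives at least five steady states.
\end{remark}

\subsection{Stability of the steady states}\label{sec:stability}
For $R(0)<1$ and $0<s<s_0$, put
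\[
\theta_i=\frac{\sigma_is}{k_i+\sigma_is},\qquad q=\frac{R(s\one)}{1-R(s\one)}\ge0 .
\]
Then $0<\theta_i<1$ for $i\in I_+$ and $\theta_i<0$ for $i\in I_-$. Differentiating $\log r$ gives
\begin{equation}\label{eq:gamma}
\Gamma(s)=\sum_{i=1}^n\theta_i(a_i-q\nu_i)-1,\qquad\text{and}\qquad \gamma_i=\theta_i(a_i-q\nu_i)\ \text{ at a steady state.}
\end{equation}

\subsubsection{The case $\omega\le1$}
If $\omega\le1$, then one of the following holds.
\begin{enumerate}[(A)]
\item $I_-\ne\emptyset$ and $a_+\le1$.
\item $I_-=\emptyset$, and for a smooth function $\psi$ we have
\begin{equation}\label{eq:B}
r(y)=\psi(u)\prod_{j=1}^n(k_j+y_j)^{d_j},\qquad u=\sum_{i=1}^nw_i\log(k_i+y_i),
\end{equation}
where $d,w\in\R^n_{\ge0}$, $|d|\le1$, $w\ne0$, and $w_i>0$ whenever $d_i>0$.
\end{enumerate}
To obtain \eqref{eq:B} in the reversible case, take $d=a-\mu\nu$, $w=\nu$ and $\psi(u)=\alpha e^{\mu u}(1-\beta e^u)$; then $|d|=\omega$. In the irreversible case take $d=0$, $w=a$ and $\psi(u)=\alpha e^u$, unless $a=0$, in which case take $d=0$, $w=\nu$ and $\psi=\alpha$.

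\begin{proposition}\label{prop:stable}
A steady state $s\one$ with $g'(s)>0$ is unstable. If $\omega\le1$, a steady state with $g'(s)<0$ is asymptotically stable.
\end{proposition}
\begin{proof}
If $g'(s)>0$, the characteristic polynomial \eqref{eq:charpoly} is negative at $0$ and so has a positive root.

Let $\omega\le1$ and $g'(s)<0$. If $\operatorname{Re}\lambda\ge0$, the real part of $c_i/(\lambda+c_i)$ lies in $(0,1]$. By \eqref{eq:charpoly} it is therefore enough to show that $\sum_i\gamma_i^+<1$. If $R(0)=1$, all $\gamma_i$ are negative, so assume $R(0)<1$. In case (A), \eqref{eq:gamma} gives $\sum_i\gamma_i^+\le\sum_{i\in I_+}\theta_ia_i<1$. In case (B) we have $\gamma_i=\theta_i(d_i+\tau w_i)$ with $\tau=\psi'(u)/\psi(u)$. If $\tau\le0$, then $\sum_i\gamma_i^+\le\sum_i\theta_id_i<1$. If $\tau>0$, then all $\gamma_i\ge0$, and $\sum_i\gamma_i^+=1+g'(s)<1$.
\end{proof}

\subsubsection{The case $\omega>1$}
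Here we use the classical mechanism of a fast activator and a slow inhibitor, as in \cite{GS}. When no species is consumed, the inhibition comes from the reverse reaction.

\begin{proposition}\label{prop:osc}
Let $\omega>1$. Each of the following occurs for some rate constants.
\begin{enumerate}[(i)]
\item There is a non-constant periodic orbit.
\item There are three positive steady states, and at least two are unstable.
\item Provided that $I_+$ and $I_-$ are non-empty: there is a unique steady state, it is unstable, and there is an orbitally asymptotically stable periodic orbit.
\end{enumerate}
\end{proposition}
\begin{proof}
We choose a partition $I_1\sqcup I_2$ of the indices and numbers $q,\vartheta_1,\vartheta_2$. For $l=1,2$ write
\[
E_l=\sum_{i\in I_l}(a_i-q\nu_i),\qquad N_l=\sum_{i\in I_l}\nu_i,\qquad G_l=\vartheta_lE_l .
\]
If $I_+$ and $I_-$ are non-empty, write the reaction so that $a_+=\omega$. Let $I_1=I_+$, $I_2=I_-$ and $\vartheta_2<0$, and take $q>0$ small, or $q=0$ in the irreversible case. Otherwise the network is reversible, and we write it so that $I_-=\emptyset$. Then let $I_2=\{i\mid a_i=\mu\nu_i\}$ and $0<\vartheta_2<1$, and take $q$ slightly larger than $\mu$. In both cases $E_1>1$ and $G_2<0$.

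Let $0<\vartheta_1<1$, and put $k_i=\sigma_i(1/\vartheta_l-1)>0$ for $i\in I_l$. Determine $\beta$ by $R(\one)=q/(1+q)$ and $\alpha$ by $r(\one)=1$. Then $R(0)<1$, and $\one$ is a steady state at which $\theta_i=\vartheta_l$ for $i\in I_l$.

Let $c_i=c$ on $I_1$ and $c_i=1$ on $I_2$; the steady states of \eqref{eq:y} do not depend on $c$. The plane $\Pi$ of vectors $y$ that are constant on each $I_l$ is invariant. The Jacobian matrix at $\one$ of the system on $\Pi$ is
\[
\begin{bmatrix}c(G_1-1)&cG_2\\ G_1&G_2-1\end{bmatrix}.
\]
Suppose that
\begin{equation}\label{eq:G}
G_1>1>G_1+G_2 .
\end{equation}
Then the determinant $c(1-G_1-G_2)$ is positive, and the trace crosses zero with positive speed at $c_H=(1-G_2)/(G_1-1)$. By the Hopf bifurcation theorem, such a crossing gives non-constant periodic orbits for some values of $c$ near or equal to $c_H$. For $c>c_H$, the steady state $\one$ is a source in $\Pi$.

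Take $|\vartheta_2|$ small enough that $\vartheta^*=(1-G_2)/E_1<1$. Then \eqref{eq:G} holds for $\vartheta_1$ slightly smaller than $\vartheta^*$, which proves (i).

For (ii), first let $\vartheta_1=\vartheta^*$, so that $\Gamma(1)=0$. As functions of $s$, the quantities in \eqref{eq:gamma} satisfy $s\theta_i'=\theta_i(1-\theta_i)$ and $sq'=q(1+q)\sum_i\nu_i\theta_i$. Hence
\[
\Gamma'(1)=\sum_{l=1}^2\vartheta_l(1-\vartheta_l)E_l-q(1+q)(\vartheta_1N_1+\vartheta_2N_2)^2 .
\]
With $\vartheta_1=\vartheta^*$, this is a rational function of $(q,\vartheta_2)$ whose value at $(0,0)$ is $1-1/\sum_{i\in I_1}a_i\neq0$. So we can make the choices above with $\Gamma'(1)\ne0$. Then $1$ is a double root of $g$, and by Theorem~\ref{thm:three} there is one more steady state, which is simple. Now lower $\vartheta_1$ slightly. The simple steady state persists, \eqref{eq:G} holds, and $g'(1)<0$. By Theorem~\ref{thm:three} there are three distinct steady states. The one with $g'>0$ is unstable by Proposition~\ref{prop:stable}, and $\one$ is unstable for $c>c_H$.

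For (iii), take $\vartheta_1=3/(2a_++1)$ and $\vartheta_2=-1$. Then $G_1>1$ for small $q$, and $k_i=\frac23(a_+-1)$ on $I_+$, $k_i=2$ on $I_-$. For $0<s<s_0$ we have $s<2$, and dropping the non-positive terms $-q\nu_i\theta_i$ in \eqref{eq:gamma} gives
\[
\Gamma(s)\le\frac{(a_+-1)(s-\frac23)}{\frac23(a_+-1)+s}-\frac{s}{2-s}\le\Big(\frac{3s}2-1\Big)^+-\frac s{2-s}<0 .
\]
The last step uses $s/(2-s)\ge2s-1$. Thus $\one$ is the only steady state, and \eqref{eq:G} holds. Fix $c>c_H$.

Choose $v\in\R^n_{>0}$ with $v\cdot\nu=0$. For large $C$, the vector field \eqref{eq:ODE} points strictly into the simplex $\{x\ge0\mid v\cdot x\le C\}$. Intersecting the simplex with $\Pi$ and removing a small neighborhood of the source, we obtain a compact annulus without steady states, on whose boundary the field points inward. By the Poincar\'e--Bendixson theorem the annulus contains periodic orbits. They are nested, and there are finitely many because the return maps are analytic \cite[Chapter~3]{Per}. The innermost attracts from inside and the outermost from outside, so one of them attracts from both sides within $\Pi$. Transversally to $\Pi$ the system is linear and stable, since $\frac{d}{dt}(y_i-y_j)=-c_i(y_i-y_j)$ for $i,j$ in the same set $I_l$, and the same is true of the catalysts. Under this condition asymptotic stability within $\Pi$ implies asymptotic stability in the whole space \cite{SF}.
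\end{proof}

\begin{example}
For the third reaction in Example~\ref{ex:intro}, take $q=\frac35$, $\vartheta_1=\frac34$ and $\vartheta_2=\frac12$. Then $k=[\frac13,1]$, $G_1=\frac{21}{20}$ and $G_2=-\frac1{10}$. The Hopf bifurcation occurs at $c_1/c_2=22$.
\end{example}

\begin{remark}
Part (iii) shows that the hypothesis $c_1<c_2$, which is used in the proof of \cite[Proposition~3.10]{FH}, is needed there also when the steady state is unique.
\end{remark}

\section{Convergence to steady states}\label{sec:convergence}

Fix rate constants with $R(0)\le1$, and fix a trajectory, which we may assume to be positive. By Remark~\ref{rem:catalysts} it satisfies
\begin{equation}\label{eq:rho}
\dot y_i=c_i(\rho-y_i),\qquad \rho(t)=\chi(t)\,r(y(t)),
\end{equation}
where $\chi>0$ is the contribution of the catalysts, and $\chi-1$ and $\dot\chi$ decay exponentially.

This is a linear system with a single nonlinear feedback. We will multiply the expression for $\log\rho$ by a suitable function and integrate. The idea comes from the Popov and Zames--Falb criteria of control theory \cite{Kha,ZF}. Those criteria concern a nonlinear function of a linear output, whereas $r$ depends nonlinearly on each $y_i$ separately, so we need different inequalities.

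\subsection{The direction of the reaction}
We first show that $\rho$ is eventually positive when $R(0)<1$. The function $N$ in the proof is a max--min Lyapunov function of the kind used by Al-Radhawi and Angeli \cite{AA}.

\begin{lemma}\label{lem:direction}
If the network is reversible or $I_-\ne\emptyset$, the trajectory is bounded. If $R(0)=1$, then $y(t)\to0$. If $R(0)<1$ and the trajectory is bounded, then from some time $T$ on, $y(t)$ stays in a compact subset $\K$ of the open set
\[
\mathcal U=\big\{y\in\Delta\cap\R^n_{>0}\ \big|\ y_i/c_i>y_j/c_j\text{ whenever }c_i<c_j\big\}.
\]
\end{lemma}
\begin{proof}
In the irreversible case with $I_-\ne\emptyset$, choose $v\in\R^n_{>0}$ with $v\cdot\nu\le0$. Then $\frac d{dt}(v\cdot x)\le v\cdot\kappa-c_{\min}\,v\cdot x$, where $c_{\min}=\min_ic_i$, so $x$ is bounded.

In the reversible case, $\mathcal B=\{y\in\D\mid y\ge0,\ R(y)\le1\}$ is compact. Put $p(t)=\chi(t)P(y(t))>0$, and let $\tilde y$ solve
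\[
\dot{\tilde y}_i=c_i\big(p(t)(1-R(\tilde y))-\tilde y_i\big),\qquad \tilde y(0)=0 .
\]
If $R(0)=1$, then $\tilde y=0$. If $R(0)<1$, then $\tilde y(t)$ is positive for $t>0$, up to and including the first time at which $R(\tilde y)=1$. At such a time all $\dot{\tilde y}_i$ would be negative, and $R(\tilde y)$ would have negative derivative, which is impossible. So $\tilde y$ stays in $\mathcal B$.

The differences $z_i=(y_i-\tilde y_i)/c_i$ satisfy $\dot z_i=-L-c_iz_i$, where $L=p\cdot(R(y)-R(\tilde y))$. Let
\[
N=\max(0,z_1,\dots,z_n)-\min(0,z_1,\dots,z_n).
\]
For almost every $t$, the derivative of the maximum or the minimum equals that of any entry attaining it. If $z$ has entries of both signs, then $L$ cancels in $\dot N$. If $z\ge0$ then $L\ge0$, and if $z\le0$ then $L\le0$. In every case $\dot N\le-c_{\min}N$. Hence $y$ is bounded and $y-\tilde y\to0$. This proves the first two claims, and shows that in the reversible case the limit set of $y$ lies in $\mathcal B$.

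Now let $R(0)<1$, and let $\Omega\subset\D$ be the limit set of the bounded trajectory. It is compact and invariant under \eqref{eq:y}, and $r\ge0$ on $\Omega$. Every solution $\eta$ of \eqref{eq:y} in $\Omega$ is bounded on $\R$, so
\begin{equation}\label{eq:past}
\frac{\eta_i(0)}{c_i}=\int_0^\infty e^{-c_it}\,r(\eta(-t))\,dt .
\end{equation}
If the integrand vanished identically, we would have $\eta(0)=0$ and $r(0)=0$, contrary to $R(0)<1$. So the integral is positive and strictly decreasing in $c_i$. If $R(\eta(0))=1$, then $R(\eta)$ would have negative derivative at $0$ and would exceed $1$ slightly earlier, which is impossible. Thus $\Omega\subset\mathcal U$, and we take for $\K$ a compact neighborhood of $\Omega$ in $\mathcal U$.
\end{proof}

In \S\ref{sec:A} and \S\ref{sec:B} we assume that $R(0)<1$ and that the trajectory is bounded, and we work on $[T,\infty)$. There $\rho$ and all $y_i$ are Lipschitz, bounded, and bounded away from $0$, and $\log\chi$ is integrable. We write
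\[
f\gtrsim h\qquad\text{if}\qquad \inf_{t\ge T}\int_T^t(f-h)>-\infty .
\]
Integrable functions and derivatives of bounded functions can be neglected in this relation. We will use Barbalat's lemma \cite{Kha} in the following form: if $f\ge0$ is uniformly continuous and $0\gtrsim f$, then $f\to0$.

\subsection{Case (A)}\label{sec:A}
We begin with a lemma on linear equations whose decay rates vary in time but keep their order.

\begin{lemma}\label{lem:linear}
Let $\dot\zeta_i=f(t)-\delta_i(t)\zeta_i$ for $t\ge T$ and $i=1,\dots,n$, where $f$ and the $\delta_i$ are continuous and $0\le\delta_1\le\dots\le\delta_n$. Let $Z=\sum_i\pi_i\zeta_i$ with constants $\pi_i>0$, and suppose that $Z\neq0$ almost everywhere. Then for all $t\ge T$, both
\[
\int_T^t f\cdot1_{\{Z>0\}}\qquad\text{and}\qquad-\int_T^tf\cdot1_{\{Z<0\}}
\]
are at least $-2n\max_i|\zeta_i(T)|$.
\end{lemma}
\begin{proof}
Define the running means $z_j=\sum_{i\le j}\pi_i\zeta_i\big/\sum_{i\le j}\pi_i$ for $1\le j\le n$, put $z_{n+1}=0$, and let
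\[
V(\zeta)=\sum_{j=1}^n(z_j-z_{j+1})^+ .
\]
This function is convex, and $0\le V(\zeta)\le2n\max_i|\zeta_i|$.

Let $\zeta^{(p)}=[\zeta_1,\dots,\zeta_p,0,\dots,0]^T$. We claim that $V(\zeta^{(p)})\le V(\zeta)$. This is clear for $p=0$. For $p\ge1$, the first $p$ running means of $\zeta^{(p)}$ are $z_1,\dots,z_p$, and the later ones move monotonically from $z_p$ to $0$. Since $z_p=\sum_{j\ge p}(z_j-z_{j+1})$, we get
\[
V(\zeta^{(p)})=\sum_{j<p}(z_j-z_{j+1})^++z_p^+\le V(\zeta).
\]
By convexity, the directional derivative of $V$ at $\zeta$ along $\zeta^{(p)}-\zeta$ is at most $0$.

Adding a multiple of $\one$ to $\zeta$ changes only the term $z_n^+$ of $V$. So when $Z\neq0$, the directional derivative along $f\one$ is $f\cdot1_{\{Z>0\}}$. With $\delta_0=0$, the differential equation reads
\[
\dot\zeta=f\one+\sum_{p=0}^{n-1}(\delta_{p+1}-\delta_p)\big(\zeta^{(p)}-\zeta\big).
\]
The directional derivative of a convex function is sublinear in the direction. Hence $\frac d{dt}V(\zeta)\le f\cdot1_{\{Z>0\}}$ almost everywhere, and integration gives the first bound. The second follows by replacing $(\zeta,f)$ with $(-\zeta,-f)$.
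\end{proof}

The next inequality is the main step. It is essential that its constant does not depend on $m$.

\begin{lemma}\label{lem:monomial}
For each $s>0$ there is a constant $C$ such that, for all $m\in\Z^n_{\ge0}$ and $t\ge T$,
\[
\int_T^t(\rho-s)\big(y^m-s^{|m|}\big)\ \ge\ -C\max\big\{\eta^m\ \big|\ \eta\in\K\cup\{s\one\}\big\}.
\]
\end{lemma}
\begin{proof}
If $c_i=c_j$, then $y_i-y_j$ has constant sign. By Lemma~\ref{lem:direction} we can therefore number the species so that both $c_i$ and $c_i/y_i(t)$ are non-decreasing in $i$, for all $t\ge T$. The logarithmic mean
\[
\mathcal L(v_1,v_2)=\int_0^1v_1^{\tau}v_2^{1-\tau}\,d\tau
\]
is increasing in both arguments and satisfies $\mathcal L(v_1,v_2)\log(v_1/v_2)=v_1-v_2$. For $\lambda>0$ put $\zeta_i=c_i^{-1}\log(y_i/\lambda)$. By \eqref{eq:rho},
\[
\dot\zeta_i=\frac\rho{y_i}-1=\Big(\frac\rho\lambda-1\Big)-\delta_i\zeta_i,
\qquad\text{where}\quad \delta_i=\rho\,\mathcal L\Big(\frac{c_i}\lambda,\frac{c_i}{y_i}\Big).
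\]
Our numbering gives $0\le\delta_1\le\dots\le\delta_n$.

We may assume $m\ne0$. Put $M=(y^m)^{1/|m|}$. We apply Lemma~\ref{lem:linear} to the indices with $m_i>0$, with $\pi_i=m_ic_i$, so that $Z=|m|\log(M/\lambda)$. The set $\{t\mid M(t)=\lambda\}$ has measure zero for all but countably many $\lambda$. Let $\Lambda\subset(0,\infty)$ be a compact interval containing $s$ and all coordinates of points of $\K$. We obtain a constant $C$, independent of $m$ and $t$, such that for almost all $\lambda\in\Lambda$
\[
\int_T^t(\rho-\lambda)1_{\{M>\lambda\}}\ge-C,\qquad \int_T^t(\lambda-\rho)1_{\{M<\lambda\}}\ge-C .
\]
For $\lambda>s$ the first inequality remains true with $\rho-s$ in place of $\rho-\lambda$. For $\lambda<s$ the second remains true with $s-\rho$ in place of $\lambda-\rho$. Integrate these two inequalities against $d(\lambda^{|m|})$, the first over $[s,\max(s,\sup M)]$ and the second over $[\min(s,\inf M),s]$. Adding the results gives
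\[
\int_T^t(\rho-s)\big(M^{|m|}-s^{|m|}\big)\ge-C\max(s,\sup M)^{|m|}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:A}
In case {\rm(A)}, the trajectory converges to the unique steady state.
\end{proposition}
\begin{proof}
Let $s\one\in\Delta$ be the steady state given by Theorem~\ref{thm:three}(i), and put $\K'=\K\cup\{s\one\}$. Choose $\varepsilon>0$ with $(1+\varepsilon)\K'\subset\Delta$, and let $C'$ be the maximum of $F$ on $(1+\varepsilon)\K'$. By Lemma~\ref{lem:series}, $f_m\eta^m\le C'(1+\varepsilon)^{-|m|}$ for $\eta\in\K'$, and this bound is summable over $m$. Multiplying the inequality of Lemma~\ref{lem:monomial} by $f_m$ and summing, we obtain
\begin{equation}\label{eq:Fpassive}
(\rho-s)\big(F(y)-F(s\one)\big)\gtrsim0 .
\end{equation}

If $a_+=1$, let $j$ be the index in $I_+$ with $a_j=1$, and put $h(z)=\log\frac{k_j+z}{k_j+s}$. If $a_+=0$, put $h=0$ and let $j$ be arbitrary. Since $r(s\one)=s$, equation \eqref{eq:logr} gives
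\[
\log(\rho/s)=\log\chi+h(y_j)-\big(F(y)-F(s\one)\big).
\]
Together with \eqref{eq:Fpassive}, this yields
\begin{equation}\label{eq:step}
(\rho-s)h(y_j)\gtrsim(\rho-s)\log(\rho/s).
\end{equation}

The function $z\mapsto(z-s)(h(z)-h(y_j))$ is convex for $z>0$: it is either zero or has second derivative $(z+s+2k_j)/(k_j+z)^2$. Comparing it with its tangent at $y_j$, we find
\[
(\rho-s)\big(h(\rho)-h(y_j)\big)\ge(y_j-s)h'(y_j)(\rho-y_j)=c_j^{-1}(y_j-s)h'(y_j)\,\dot y_j .
\]
The right-hand side is the derivative of a bounded function. Combining this with \eqref{eq:step} gives
\[
0\gtrsim(\rho-s)\big(\log(\rho/s)-h(\rho)\big).
\]
The function $\log(z/s)-h(z)$ is strictly increasing and vanishes at $s$. Hence the product above is positive unless $\rho=s$. By Barbalat's lemma $\rho\to s$, and then $y\to s\one$ by \eqref{eq:rho}.
\end{proof}

\subsection{Case (B)}\label{sec:B}
There may now be several steady states, so we multiply by $\dot u$ instead of $\rho-s$. The next lemma expresses that a species with a larger outflow constant follows $\rho$ with a smaller lag.

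\begin{lemma}\label{lem:lag}
Let $c_i\le c_j$, and let $A,B$ be smooth functions on $\R^2_{>0}$ with $\partial_2A\ge\partial_1B$. Then
\[
A(y_i,y_j)\,\dot y_i+B(y_i,y_j)\,\dot y_j\gtrsim0 .
\]
\end{lemma}
\begin{proof}
If $c_i=c_j$, then $y_j-y_i$ and its derivative decay exponentially. Up to an integrable function, the expression is then $(A+B)(y_i,y_i)\dot y_i$, which is the derivative of a bounded function.

If $c_i<c_j$, define coordinates $(p,v)$ by $y_i=p+c_iv$ and $y_j=p+c_jv$. Then $p=(c_jy_i-c_iy_j)/(c_j-c_i)$ is positive on $\K$, and $\dot p=c_ic_jv$ by \eqref{eq:rho}. The expression equals $\tilde A\dot p+\tilde B\dot v$, where $\tilde A=A+B$ and $\tilde B=c_iA+c_jB$. We have
\[
\partial_v\tilde A-\partial_p\tilde B=(c_j-c_i)(\partial_2A-\partial_1B)\ge0 .
\]
The segment from $(p,p)$ to $(y_i,y_j)$ lies in $\R^2_{>0}$. Hence
\[
S(p,v)=\int_1^p\tilde A(p',0)\,dp'+\int_0^v\tilde B(p,v')\,dv'
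\]
is defined and bounded on $\K$. Finally,
\[
\tilde A\dot p+\tilde B\dot v-\dot S=c_ic_j\,v\int_0^v\big(\partial_v\tilde A-\partial_p\tilde B\big)(p,v')\,dv'\ge0.\qedhere
\]
\end{proof}

Define
\[
H_{ij}=\frac{\dot y_i}{k_i+y_i}\log\frac{\rho}{k_j+y_j},\qquad
Q_i=\frac{\dot y_i}{k_i+y_i}\log\frac{\rho}{y_i}.
\]
By \eqref{eq:rho} we have $Q_i\ge0$, with equality only if $\rho=y_i$.

\begin{lemma}\label{lem:pair}
For all $i,j$ we have $H_{ij}\gtrsim0$. Moreover, $H_{ii}\gtrsim Q_i$.
\end{lemma}
\begin{proof}
Suppose that $c_j\le c_i$. In
\[
H_{ij}-Q_i=\frac{\dot y_i}{k_i+y_i}\log\frac{y_i}{k_j+y_j},
\]
the coefficient of $\dot y_i$ is decreasing in $y_j$. Lemma~\ref{lem:lag}, with $i$ and $j$ exchanged and $A=0$, gives $H_{ij}\gtrsim Q_i\ge0$.

Suppose that $c_i<c_j$. The function $z\mapsto(z-y_i)\log(z/y_j)$ is convex. Comparing it with its tangent at $y_j$ gives
\[
(\rho-y_i)\log\frac\rho{y_j}\ge\frac{y_j-y_i}{y_j}(\rho-y_j)=\frac{y_j-y_i}{c_jy_j}\,\dot y_j .
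\]
Therefore $H_{ij}\ge A\dot y_i+B\dot y_j$, where
\[
A=\frac1{k_i+y_i}\log\frac{y_j}{k_j+y_j},\qquad B=\frac{c_i}{c_jy_j}\cdot\frac{y_j-y_i}{k_i+y_i}.
\]
Here $A$ is increasing in $y_j$ and $B$ is decreasing in $y_i$, so Lemma~\ref{lem:lag} applies.
\end{proof}

\begin{proposition}\label{prop:B}
In case {\rm(B)}, the trajectory converges to a steady state.
\end{proposition}
\begin{proof}
By \eqref{eq:B} and \eqref{eq:rho},
\[
\log\chi+\log\psi(u)=(1-|d|)\log\rho+\sum_{j=1}^nd_j\log\frac\rho{k_j+y_j}.
\]
Multiply by $\dot u=\sum_iw_i\dot y_i/(k_i+y_i)$. The integral of the left-hand side stays bounded, because $u$ remains in a compact interval on which $\psi>0$. On the right, $\dot y_i\log\rho/(k_i+y_i)$ differs from $Q_i$ by the derivative of a bounded function. Since $d,w\ge0$, Lemma~\ref{lem:pair} gives
\[
0\gtrsim\sum_{i=1}^nw_i\,(1-|d|+d_i)\,Q_i .
\]
All coefficients are non-negative because $|d|\le1$. At least one is positive: take $i$ with $d_i>0$ if $d\ne0$, and $i$ with $w_i>0$ otherwise. For this $i$, Barbalat's lemma gives $Q_i\to0$.

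Hence $r=y_i$ on the limit set $\Omega$. Along a solution in $\Omega$ we then have $\dot y_i=0$, so $r$ is constant, and \eqref{eq:past} shows that the solution is a steady state. The set $\Omega$ is connected, and it is finite by Theorem~\ref{thm:three}. It is therefore a single point.
\end{proof}

\subsection{The classification}
We can now state the main theorem. Catalysts are allowed in it and in its corollary.

\begin{theorem}\label{thm:main}
For a reversible or irreversible network \eqref{eq:network}, the following are equivalent.
\begin{enumerate}[(i)]
\item $\omega\le1$.
\item For all rate constants, every bounded trajectory in $\R^n_{\ge0}$ converges to a positive steady state.
\item No choice of rate constants gives a non-constant periodic orbit.
\item For all rate constants that give three distinct positive steady states, two of them are asymptotically stable and one is unstable.
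\end{enumerate}
If the network is reversible or $I_-\ne\emptyset$, then all trajectories are bounded.
\end{theorem}
\begin{proof}
Boundedness is part of Lemma~\ref{lem:direction}. Assume (i). Then (ii) follows from Lemma~\ref{lem:direction} if $R(0)=1$, and from Propositions~\ref{prop:A} and \ref{prop:B} if $R(0)<1$. Clearly (ii) implies (iii). Statement (iv) follows from Theorem~\ref{thm:three}(ii) and Proposition~\ref{prop:stable}. It is vacuous for an irreversible network with $I_-=\emptyset$, where $F=0$ and $\Gamma$ has at most one zero. If $\omega>1$, then (ii), (iii) and (iv) all fail by Proposition~\ref{prop:osc}.
\end{proof}

\begin{corollary}
The reversible network \eqref{eq:network} has a globally asymptotically stable steady state for all rate constants if and only if $\max(a_+,b_-)\le1$, that is, if and only if it is not multistationary. The same holds for the irreversible network with $I_-\ne\emptyset$, with the condition $a_+\le1$.
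\end{corollary}
\begin{proof}
If the condition holds, then $\omega\le1$. The steady state is unique by Theorem~\ref{thm:three}(i), asymptotically stable by Proposition~\ref{prop:stable}, and globally attracting by Theorem~\ref{thm:main}. If the condition fails, Theorem~\ref{thm:three}(iii) gives three steady states for some rate constants.
\end{proof}

\begin{remark}
When $I_+$ and $I_-$ are both non-empty, the corollary, Proposition~\ref{prop:osc}(iii) and the bistability results of \cite{FH} leave only two possibilities. Either the network is globally asymptotically stable for all rate constants, or it is bistable for some rate constants and has a stable periodic orbit for others. When one of $I_+,I_-$ is empty and $\omega>1$, we have shown that periodic orbits exist, but we have not determined when they can be stable.
\end{remark}

\end{document}
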